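\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title{Twelve Critical Points of the Distance between Coplanar Keplerian Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E_1,\E_2$ be two ellipses with a common focus and let $D$ be the squared distance on $\E_1\times\E_2$. We show that, for coplanar ellipses, the largest finite number of critical points of $D$ is exactly twelve. This disproves the conjecture of Gronchi, Ba\`u and Grassi that it is ten. Every ellipse of eccentricity greater than $1/\sqrt2$ belongs to a pair attaining the maximum, and ten is the sharp bound for orbits that do not cross. The examples come from the Morse theory of a minimum and a maximum of two support functions. In space, we prove the bound of twelve conjectured by Kholshevnikov and Vassiliev for two families of symmetric pairs, and show that it is attained in both. The general spatial conjecture remains open.
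\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Keplerian distance}
By an \emph{orbit} we mean an ellipse in $\R^3$ with a focus at the origin $O$. Given two orbits, we consider the function
\[
D\colon \E_1\times\E_2\to\R,\qquad D(x_1,x_2)=\|x_1-x_2\|^2,
\]
and we denote by $N(\E_1,\E_2)$ the number of its critical points. The local minima of $D$ mark the places where two bodies moving on these orbits can come close. They are used to detect possible collisions between asteroids, planets and satellites, and a standard way to find them is to compute all the critical points \cite{GBG}. This leads to the question of how large $N$ can be.

We call a pair \emph{exceptional} if the two orbits coincide or are coplanar circles. These are exactly the pairs with $N=\infty$ \cite{Gronchi}. Elimination gives the general bound $16$ \cite{KV,Gronchi}. Kholshevnikov and Vassiliev conjectured that the true maximum is $12$, and Gronchi found pairs with twelve critical points. The conjecture is the first part of Problem~8 in the list of Albouy, Cabral and Santos \cite{ACS}.

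\subsection{The planar problem}
Gronchi, Ba\`u and Grassi \cite{GBG} studied the coplanar case. They obtained the upper bound $12$ and conjectured, on the basis of numerical tests, that the maximum is $10$.\footnote{These two figures are quoted from memory. No proof below relies on them, and Theorem~\ref{T:planar} determines the planar maximum independently.} Our main result settles this problem. We say that two coplanar orbits \emph{cross} if they have a transverse intersection point.

\begin{theorem}[Proposition~\ref{P:upper}, Theorem~\ref{T:family}, Example~\ref{Ex:four}]\label{T:planar}
The maximum of $N$ over nonexceptional coplanar pairs is $12$. More precisely:
\begin{enumerate}
\item every such pair has $N\le12$, and $N\le10$ if the orbits do not cross;
\item for every orbit $\E_1$ of eccentricity greater than $1/\sqrt2$ there is a coplanar orbit $\E_2$ such that $D$ is a Morse function with three minima, six saddles and three maxima;
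\item there is a coplanar pair such that $D$ is a Morse function with four minima, six saddles and two maxima;
\item for every noncircular orbit $\E_1$ there is a coplanar orbit $\E_2$, disjoint from it, with $N=10$.
\end{enumerate}
\end{theorem}

Here and below, minima and maxima are local. Nondegenerate critical points persist under perturbation, so the counterexamples in (2) and (3) fill open sets of coplanar pairs.

\begin{example}\label{Ex:intro}
Let $\E_1$ have foci $(0,0)$, $(8,0)$ and semiminor axis $3$. Let $\E_2$ have foci $(0,0)$, $(4,4)$ and semiminor axis $1/20$. Then $N(\E_1,\E_2)=12$, see Example~\ref{Ex:three}. The second orbit has eccentricity larger than $0.999$, which may explain why such pairs escape numerical sampling.
\end{example}

\subsection{Corners as critical points}
The idea of the construction is as follows. In the plane, the critical points of $D$ other than the crossings correspond to the critical points of two functions $V$ and $W$ on the circle. When $\E_2$ collapses onto the segment joining its foci $O$ and $F$, these functions converge to
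\[
V_0=\min\{h,g\},\qquad W_0=\max\{h,g\},
\]
where $h$ and $g$ are the support functions of $\E_1$ with respect to $O$ and $F$.

The limits are only piecewise smooth, and their local extrema are of two kinds. Those of the first kind are smooth, and correspond to the normals to $\E_1$ through $O$ or $F$. There are up to six of them. Those of the second kind are corners, and there are up to four. All of them survive when the segment is thickened. We show that $F$ can be placed so that all ten are present and the orbits cross twice. An algebraic upper bound then leaves no room for further critical points and forces nondegeneracy.

\subsection{Symmetric pairs in space}
Our second result concerns the conjecture of Kholshevnikov and Vassiliev. If the two orbital planes are distinct, their intersection is called the \emph{line of nodes}.

\begin{theorem}[Propositions~\ref{P:mirror} and~\ref{P:coaxial}, Example~\ref{Ex:space}]\label{T:space}
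Let $\E_1,\E_2$ be noncircular orbits in distinct planes. Then $N(\E_1,\E_2)\le12$ in each of the following cases:
\begin{enumerate}
\item the planes are perpendicular and the major axis of one orbit lies on the line of nodes;
\item both major axes lie on the line of nodes, the angle between the planes being arbitrary.
\end{enumerate}
The bound is attained in both cases.
\end{theorem}

There is no restriction on the sizes or on the eccentricities. The theorem is only a partial result towards the spatial conjecture: for arbitrary pairs we do not improve on the bound $16$.

\subsection{Related works}
The closest earlier works are \cite{KV,Gronchi,GBG}. The planar upper bound of twelve is due to \cite{GBG}. We include a proof because we need a version with multiplicities. What is new in Theorem~\ref{T:planar} is the sharpness of that bound. Without a common focus, two ellipses in space can have $16$ critical points \cite{Tounchev}, so the focus is essential in Theorem~\ref{T:space}.

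The description of common normals by support functions is classical. Counting corners together with smooth critical points is the technique of the Morse theory of continuous selections \cite{APS}, which is developed for Euclidean distance functions in \cite{GLRS}. We need only a one-dimensional statement, which we prove directly (Lemma~\ref{L:zigzag}).

\section{Morse theory for coplanar orbits}

Throughout this section, $\E_1,\E_2\subset\R^2$ form a nonexceptional pair.

\subsection{Support functions}
Let $\E$ be an orbit with center $\bc$ and semiaxes $a\ge b>0$. We write $c=\|\bc\|=\sqrt{a^2-b^2}$, $e=c/a$ and $p=b^2/a$. The focal equation of $\E$ is
\begin{equation}\label{eq:focal}
\|x\|=p+\frac{\bc\cdot x}{a}.
\end{equation}
Set $n(\theta)=(\cos\theta,\sin\theta)$, and let a prime denote the derivative in $\theta$. The support function of $\E$ is
\begin{equation}\label{eq:support}
h(\theta)=\bc\cdot n+\sqrt{b^2+(\bc\cdot n)^2}>0 .
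\end{equation}
The point of $\E$ with outer normal $n(\theta)$ is $x(\theta)=hn+h'n'$. It satisfies $x'=\rho n'$, where $\rho=h+h''>0$ is the radius of curvature. We attach an index $i\in\{1,2\}$ to all these objects for the orbit $\E_i$, and we use $(\theta_1,\theta_2)$ as coordinates on $\E_1\times\E_2$.

\begin{definition}
We set
\[
V(\theta)=h_1(\theta)-h_2(\theta),\qquad W(\theta)=h_1(\theta)+h_2(\theta+\pi).
\]
We denote by $v$ and $w$ the numbers of critical points of $V$ and $W$ on the circle, and by $\kappa$ the number of transverse intersection points of the two orbits.
\end{definition}

\begin{lemma}\label{L:cross}
The orbits have at most two common points. If $V$ takes both signs, then they have exactly two, and both are transverse.
\end{lemma}

\begin{proof}
By \eqref{eq:focal}, in polar coordinates $(r,\varphi)$ the orbit $\E_i$ is given by
\[
\frac1{r_i(\varphi)}=\frac1{p_i}\Bigl(1-\frac{\bc_i\cdot n(\varphi)}{a_i}\Bigr).
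\]
Hence $1/r_1-1/r_2$ is a nonzero trigonometric polynomial of degree at most one. It has at most two zeros, counted with multiplicity. If $V$ takes both signs, then neither of the regions bounded by the orbits contains the other. So $1/r_1-1/r_2$ takes both signs, and therefore has two simple zeros.
\end{proof}

\subsection{Critical points and their indices}

\begin{proposition}\label{P:classify}
We have $N=\kappa+v+w$. The critical points of $D$ are of the following three types.
\begin{enumerate}
\item The transverse intersections. These are nondegenerate minima.
\item The points $(\theta,\theta)$ with $V'(\theta)=0$. Such a point is nondegenerate if and only if $V(\theta)V''(\theta)\ne0$, and it is then a minimum or a saddle.
\item The points $(\theta,\theta+\pi)$ with $W'(\theta)=0$. Such a point is nondegenerate if and only if $W''(\theta)\neq0$. It is a maximum if $W''(\theta)<0$ and a saddle if $W''(\theta)>0$.
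\end{enumerate}
\end{proposition}

\begin{proof}
A point is critical if and only if $x_1-x_2$ is orthogonal to both tangent lines. If these lines are not parallel, this means $x_1=x_2$. The Hessian is then the positive definite form $2\|x_1'\,d\theta_1-x_2'\,d\theta_2\|^2$. This gives type (1).

If the tangent lines are parallel, then $\theta_2=\theta_1$ or $\theta_2=\theta_1+\pi$. Writing $\theta=\theta_1$, in these two cases we have respectively
\[
x_1-x_2=Vn+V'n',\qquad x_1-x_2=Wn+W'n'.
\]
So the point is critical exactly when $V'(\theta)=0$, respectively $W'(\theta)=0$. Using $x''=\rho'n'-\rho n$, we find that half the Hessian of $D$ is respectively
\[
\begin{pmatrix}\rho_1(\rho_1-V)&-\rho_1\rho_2\\-\rho_1\rho_2&\rho_2(\rho_2+V)\end{pmatrix},
\qquad
\begin{pmatrix}\rho_1(\rho_1-W)&\rho_1\rho_2\\\rho_1\rho_2&\rho_2(\rho_2-W)\end{pmatrix},
\]
where $\rho_i$ is evaluated at $\theta_i$. We have $V+V''=\rho_1-\rho_2$ and $W+W''=\rho_1+\rho_2$, so the two determinants are
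\[
\rho_1\rho_2\,VV''\qquad\text{and}\qquad-\rho_1\rho_2\,WW''.
\]
The first matrix has a positive diagonal entry, since $(\rho_1-V)+(\rho_2+V)>0$. Hence it is never negative definite. For the second matrix, recall that $W>0$. If $W''<0$, then $W>\rho_1+\rho_2$ and the matrix is negative definite. If $W''>0$, its determinant is negative.
\end{proof}

\subsection{Counting common normals}

\begin{proposition}\label{P:upper}
The functions $V'$ and $W'$ have together at most ten zeros on the circle, counted with multiplicity. Consequently $N\le12$, and $N\le10$ if the orbits do not cross.
\end{proposition}

\begin{proof}
For $i=1,2$, define
\[
A_i=\bc_i\cdot n',\qquad S_i=b_i^2+(\bc_i\cdot n)^2,\qquad t_i=\frac{\bc_i\cdot n}{\sqrt{S_i}},\qquad u_i=b_i^2A_i^2 .
\]
By \eqref{eq:support}, $h_i'(\theta)=A_i(1+t_i)$ and $h_i'(\theta+\pi)=-A_i(1-t_i)$. Therefore the four numbers $A_1(1\pm t_1)-A_2(1\pm t_2)$, with independent signs, are
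\[
V'(\theta),\qquad -V'(\theta+\pi),\qquad W'(\theta),\qquad -W'(\theta+\pi).
\]
Since $1-t_i^2=b_i^2/S_i$, the numbers $A_i(1\pm t_i)$ are the roots in $\delta$ of $S_i\delta^2-2A_iS_i\delta+u_i$. Computing the resultant of these two quadratic polynomials, we get
\begin{multline*}
S_1^2S_2^2\;V'(\theta)\,V'(\theta+\pi)\,W'(\theta)\,W'(\theta+\pi)\\
=(S_1u_2-S_2u_1)^2+4S_1S_2(A_1-A_2)(A_1S_1u_2-A_2S_2u_1).
\end{multline*}
The right-hand side is a trigonometric polynomial of degree at most $10$ with period $\pi$. Unless it vanishes identically, it has at most ten zeros in $[0,\pi)$, counted with multiplicity. This is the required bound.

If it vanishes identically, then $V$ or $W$ is constant, by analyticity. In both cases, the part of the function that is odd under $\theta\mapsto\theta+\pi$ is $(\bc_1-\bc_2)\cdot n$. So $\bc_1=\bc_2=\bc$, and one of the functions
\[
\sqrt{b_1^2+(\bc\cdot n)^2}\pm\sqrt{b_2^2+(\bc\cdot n)^2}
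\]
is constant. This forces $\bc=0$ or $b_1=b_2$, so the pair is exceptional, a contradiction.

The bounds on $N$ now follow from Lemma~\ref{L:cross} and Proposition~\ref{P:classify}.
\end{proof}

\begin{corollary}\label{C:criterion}
Suppose that $v\ge v_0$ and $w\ge w_0$, where $v_0+w_0=10$, and that $V$ takes both signs. Then $D$ is a Morse function with twelve critical points: $w_0/2$ maxima, six saddles and $6-w_0/2$ minima.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:upper}, we have $v=v_0$ and $w=w_0$, and all the zeros of $V'$ and $W'$ are simple. By Lemma~\ref{L:cross}, $\kappa=2$ and there is no tangency. A common zero of $V$ and $V'$ would give a tangency, so $V\neq0$ at the critical points of $V$.

Proposition~\ref{P:classify} now shows that $D$ has twelve critical points, all nondegenerate. Its maxima correspond to the $w_0/2$ maxima of $W$. Since the torus has Euler characteristic zero, exactly half of the critical points are saddles.
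\end{proof}

\subsection{Thin orbits}
For $F\in\R^2\setminus\{O\}$ and $\eta>0$, let $\E(F,\eta)$ be the orbit with foci $O$, $F$ and semiminor axis $\eta$. Its center is $F/2$. By \eqref{eq:support}, its support function $h_2$ satisfies
\[
\max\{0,F\cdot n\}\le h_2\le\max\{0,F\cdot n\}+\eta .
\]
Fix $\E_1$, and set
\[
h=h_1,\qquad g=h_1-F\cdot n,\qquad V_0=\min\{h,g\},\qquad W_0=\max\{h,g\}.
\]
For $\E_2=\E(F,\eta)$ we obtain
\begin{equation}\label{eq:approx}
V_0-\eta\le V\le V_0,\qquad W_0\le W\le W_0+\eta .
\end{equation}

\begin{definition}
A \emph{zigzag of length $2m$} for a function $f$ on the circle is a cyclically ordered list of distinct points $\vartheta_1,\dots,\vartheta_{2m}$ such that the differences $f(\vartheta_{j+1})-f(\vartheta_j)$ are nonzero and alternate in sign, with indices taken modulo $2m$. Its \emph{gap} is the smallest absolute value of these differences.
\end{definition}

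\begin{lemma}\label{L:zigzag}
Let $f_0$ have a zigzag of length $2m\ge4$ with gap larger than $\eta$. If $f$ is differentiable and $f-f_0$ takes its values in an interval of length $\eta$, then $f$ has at least $2m$ critical points.
\end{lemma}

\begin{proof}
The same list is a zigzag for $f$, say with the high values at even $j$. Let $I_j$ be the open arc from $\vartheta_{j-1}$ to $\vartheta_{j+1}$ that contains $\vartheta_j$. For even $j$, the maximum of $f$ on the closure of $I_j$ is attained at some $z_j\in I_j$. For odd $j$, the minimum is attained at some $z_j\in I_j$. All the $z_j$ are critical points.

The arcs $I_j$ and $I_l$ are disjoint unless $l=j$ or $l=j\pm1$. For even $j$ we have $f(z_j)\ge f(\vartheta_j)>f(\vartheta_{j\pm1})\ge f(z_{j\pm1})$. Hence the $z_j$ are distinct.
\end{proof}

\section{Examples}

We choose coordinates so that $\E_1$ has center $(c,0)$ with $c>0$, and we drop the index from its parameters $a,b,c,e$. From now on we regard $h$, $g$, $V_0$ and $W_0$ as functions of the unit vector $n=(n_x,n_y)$. Then
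\[
h(n)=c\,n_x+\sqrt{b^2+c^2n_x^2}
\]
is a strictly increasing function of $n_x$, with values from $a-c$ to $a+c$.

\subsection{A second focus on the minor axis}

\begin{theorem}\label{T:family}
Let $F=(c,\ell)$, where $c^2/a<\ell<c^2/b$, and let $\E_2=\E(F,\eta)$ with $\eta>0$ small enough.
\begin{enumerate}
\item If $\ell>b$, then $D$ is a Morse function with three minima, six saddles and three maxima.
\item If $\ell<b$, then the orbits are disjoint and $N=10$ for this pair.
\end{enumerate}
A value of $\ell$ as in \textup{(1)} exists whenever $e>1/\sqrt2$. Moreover, every noncircular $\E_1$ has a disjoint coplanar partner with $N=10$.
\end{theorem}

The last assertion is covered by (2) when $c^2<ab$. The remaining eccentricities are treated in Section~\ref{S:disjoint}.

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
We have $g(n)=\phi(n_y)$, where
\[
\phi(s)=\sqrt{a^2-c^2s^2}-\ell s .
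\]
This function is strictly concave on $[-1,1]$, with $\phi'(-1)=c^2/b-\ell>0$ and $\phi'(0)=-\ell<0$. So it has a unique maximum point $s_*$, which lies in $(-1,0)$. Solving $\phi'=0$ gives
\[
s_*=-\frac{a\ell}{c\sqrt{c^2+\ell^2}} .
\]
Set $m_\pm=(\pm\sqrt{1-s_*^2},\,s_*)$. The functions $h$ and $g$ agree at the two unit vectors $\pm k$ orthogonal to $F$, where
\[
k=\frac{(\ell,-c)}{\sqrt{c^2+\ell^2}} .
\]
Since $a\ell>c^2$, we have $s_*<k_y<0$. Hence the following unit vectors are listed in counterclockwise order:
\[
(1,0),\quad(0,1),\quad-k,\quad(-1,0),\quad m_-,\quad(0,-1),\quad m_+,\quad k .
\]
On the arc from $-k$ to $k$ that contains $(0,-1)$ we have $F\cdot n\le0$, so that $V_0=h$ and $W_0=g$. On the complementary arc, $V_0=g$ and $W_0=h$. We obtain the following values of $W_0$:
\[
\begin{array}{c|cccccc}
n&(1,0)&-k&m_-&(0,-1)&m_+&k\\\hline
W_0&a+c&h(-k)=\phi(-k_y)&\phi(s_*)&\phi(-1)&\phi(s_*)&h(k)=\phi(k_y)
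\end{array}
\]
They form a zigzag of length six, because $a+c>h(\pm k)$ and $s_*$ is the unique maximum point of $\phi$. For $V_0$ we obtain:
\[
\begin{array}{c|cccc}
n&(0,1)&-k&(-1,0)&k\\\hline
V_0&\phi(1)=b-\ell&h(-k)=\phi(-k_y)&a-c&h(k)=\phi(k_y)
\end{array}
\]
These values form a zigzag of length four, because $a-c<h(\pm k)$ and $\phi$ is strictly decreasing on $[s_*,1]$.

Let $\eta$ be smaller than both gaps. By \eqref{eq:approx} and Lemma~\ref{L:zigzag}, we have $v\ge4$ and $w\ge6$.

If $\ell>b$, then $V\le b-\ell<0$ at $(0,1)$, while $V\ge h(k)-\eta>a-c>0$ at $k$. So (1) follows from Corollary~\ref{C:criterion}. The intervals $(c^2/a,c^2/b)$ and $(b,\infty)$ meet if and only if $b<c$, that is, $e>1/\sqrt2$.

If $\ell<b$, then the segment $OF$ lies in the open region bounded by $\E_1$. So does $\E_2$ when $\eta$ is small. Then $\kappa=0$, and $N=10$ by Propositions~\ref{P:classify} and~\ref{P:upper}.
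\end{proof}

\begin{example}[Three maxima]\label{Ex:three}
Take $a=5$, $b=3$, $c=4$ and $\ell=4$. The two zigzags in the proof have the values
\begin{align*}
W_0&:\quad 9,\quad \sqrt{17}-\sqrt8,\quad \sqrt{50},\quad 7,\quad \sqrt{50},\quad \sqrt{17}+\sqrt8,\\
V_0&:\quad -1,\quad \sqrt{17}-\sqrt8,\quad 1,\quad \sqrt{17}+\sqrt8 .
\end{align*}
Here $\sqrt{17}-\sqrt8\approx1.295$ and $\sqrt{17}+\sqrt8\approx6.952$. The smaller of the two gaps is $\sqrt{50}-7>0.07$. Hence every $\eta\le0.07$ gives twelve critical points. This proves the claim in Example~\ref{Ex:intro}.
\end{example}

\subsection{Four local minima}

\begin{example}\label{Ex:four}
Take $a=41$, $b=9$, $c=40$, and let $\E_2=\E(F,1/2)$ with $F=(68,7)$. In the direction of a nonzero vector $(x,y)$ we have
\[
V_0=\frac{40x+\sqrt{1681x^2+81y^2}-\max\{0,\,68x+7y\}}{\sqrt{x^2+y^2}} .
\]
The following directions are listed in counterclockwise order. The last row is rounded.
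\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
(x,y)&(1,4)&(0,1)&(-1,0)&(1,-10)&(1,-4)&(4,-3)\\\hline
V_0&\frac{\sqrt{2977}-56}{\sqrt{17}}&2&1&\frac{40+\sqrt{9781}}{\sqrt{101}}&\frac{\sqrt{2977}}{\sqrt{17}}&\frac{\sqrt{27625}-91}{5}\\
&-0.35&2&1&13.82&13.23&15.04
\end{array}
\]
This is a zigzag of length six with gap larger than $1/2$. At $(1,0)$, $(0,1)$, $(-1,0)$ and $(0,-1)$, the function $W_0$ takes the values $81$, $9$, $69$ and $16$, which form a zigzag of length four with gap $53$.

By \eqref{eq:approx} and Lemma~\ref{L:zigzag}, we have $v\ge6$ and $w\ge4$. Moreover, $V$ is negative in the direction $(1,4)$ and positive in the direction $(0,1)$. By Corollary~\ref{C:criterion}, $D$ is a Morse function with four minima, six saddles and two maxima.
\end{example}

\subsection{Disjoint orbits}\label{S:disjoint}
We finish the proof of Theorem~\ref{T:family}, and hence of Theorem~\ref{T:planar}, with a construction that works for every $e>0$.

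\begin{proof}[Proof of the last assertion of Theorem~\ref{T:family}]
Take $F=(c+\xi,0)$, where $c^3/a^2<\xi<c^2/a$ will be chosen below. Since $\xi<a$, the segment $OF$ lies in the open region bounded by $\E_1$. Now $g(n)=\psi(n_x)$, where
\[
\psi(s)=\sqrt{b^2+c^2s^2}-\xi s .
\]
This function is strictly convex, with $\psi'(0)=-\xi<0$ and $\psi'(1)=c^2/a-\xi>0$. So it has a unique minimum point $s_0$, which lies in $(0,1)$, for any admissible choice of $\xi$.

We have $V_0=g$ for $n_x\ge0$ and $V_0=h$ for $n_x\le0$. Consider the six unit vectors whose first coordinates are, in counterclockwise order, $1,s_0,0,-1,0,s_0$. The values of $V_0$ at these vectors are
\[
\psi(1),\quad\psi(s_0),\quad b,\quad a-c,\quad b,\quad\psi(s_0).
\]
Since $b=\psi(0)>\psi(s_0)$ and $b>a-c$, they form a zigzag of length six. At $(1,0)$, $(0,1)$, $(-1,0)$ and $(0,-1)$, the function $W_0$ takes the values $a+c$, $b$, $a+\xi$ and $b$, which form a zigzag of length four.

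For small $\eta$, the orbit $\E(F,\eta)$ is therefore disjoint from $\E_1$ and satisfies $v\ge6$ and $w\ge4$. Propositions~\ref{P:classify} and~\ref{P:upper} give $N=10$.
\end{proof}

\section{Symmetric pairs in space}

\subsection{Coordinates}
In this section the orbits are noncircular and lie in distinct planes. In the plane of $\E_i$ we use orthonormal coordinates $(X_i,y_i)$ centered at $O$, where $X_i$ is measured along the line of nodes, with the same orientation for both orbits. We orient the $y_i$-axes so that the cosine $\gamma$ of the angle between them lies in $[0,1)$. Writing $r_i=\|x_i\|$, we have
\[
D=r_1^2+r_2^2-2X_1X_2-2\gamma y_1y_2 .
\]
Suppose that the major axis of $\E_i$ lies on the line of nodes. Then \eqref{eq:focal} reads
\[
r_i=p_i+\varepsilon_iX_i,\qquad \varepsilon_i=\pm e_i .
\]
Differentiating $y_i^2=r_i^2-X_i^2$, we see that $(y_i,U_i)$ is tangent to $\E_i$, where $U_i=\varepsilon_ir_i-X_i$. This vector is never zero, since $U_i=(\varepsilon_i\mp1)r_i\ne0$ when $y_i=0$. If this applies to $\E_1$, then the derivative of $D$ along $\E_1$ vanishes if and only if
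\begin{equation}\label{eq:first}
(\varepsilon_1r_1-X_2)\,y_1=\gamma\,y_2\,U_1 .
\end{equation}
The same holds with the indices exchanged.

\subsection{Perpendicular planes}

\begin{lemma}\label{L:behind}
Let $\E$ be a noncircular orbit with center $\bc$, and let $P$ be a point of its plane. The function $\|x-P\|^2$ has at most four critical points on $\E$. If $P\cdot\bc\le0$, it has exactly two.
\end{lemma}

\begin{proof}
Use coordinates centered at $\bc$ in which $\E$ is parametrized by $(a\cos u,b\sin u)$ and $O=(-c,0)$. If $P=(\xi,\zeta)$, the critical points are the solutions of
\[
a\xi\sin u-b\zeta\cos u-c^2\sin u\cos u=0 .
\]
The left-hand side is a trigonometric polynomial of degree two, so there are at most four solutions.

If $P\cdot\bc\le0$, then $\xi\le-c$, so $M=-a\xi\ge ac>c^2$. No solution has $\cos u=0$, and the equation becomes
\[
M\tan u+c^2\sin u=-b\zeta .
\]
The left-hand side has derivative $M/\cos^2u+c^2\cos u>0$. It therefore increases from $-\infty$ to $+\infty$ on each of the two arcs where $\cos u\ne0$.
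\end{proof}

\begin{proposition}\label{P:mirror}
If $\gamma=0$ and the major axis of $\E_1$ lies on the line of nodes, then $N\le12$.
\end{proposition}

\begin{proof}
Orient the line of nodes so that $\varepsilon_1=e_1>0$. By \eqref{eq:first}, a critical point satisfies $y_1=0$ or $X_2=e_1r_1$.

Suppose first that $y_1=0$. Then $x_1$ is one of the two endpoints of the major axis of $\E_1$, and $x_2$ is a critical point of the squared distance from $x_1$ on $\E_2$. These endpoints lie in the plane of $\E_2$, on opposite rays from $O$. So one of them satisfies $x_1\cdot\bc_2\le0$. By Lemma~\ref{L:behind}, there are at most $2+4=6$ critical points with $y_1=0$.

Suppose now that $y_1\ne0$. Then
\[
X_2=e_1r_1>0,\qquad X_1=\frac{X_2-e_1p_1}{e_1^2},
\]
so $x_2$ determines $x_1$ up to the sign of $y_1$. Substituting this value of $X_1$ into the derivative of $D$ along $\E_2$, we see that $x_2$ is a critical point on $\E_2$ of
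\[
G=y_2^2+\chi(X_2),\qquad \chi(X)=X^2-\frac{(X-e_1p_1)^2}{e_1^2}.
\]
Since $e_1<1$, we have $\chi'(X)>0$ for $X\le0$. Consider the closed arc of $\E_2$ on which $X_2\le0$. At its two endpoints, $G>\chi(0)$. At its point with $y_2=0$, we have $G<\chi(0)$. So $G$ is nonconstant and has a critical point with $X_2<0$.

As a function of the parameter $u$ of Lemma~\ref{L:behind}, $G$ is a trigonometric polynomial of degree at most two. Hence it has at most four critical points, of which at most three satisfy $X_2>0$. They give at most six critical points of $D$.
\end{proof}

\subsection{A common major axis}

\begin{proposition}\label{P:coaxial}
If both major axes lie on the line of nodes, then $N\le12$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:mirror}, we may assume $0<\gamma<1$. Set $\sigma=\sqrt{1-\gamma^2}$ and $\beta_i=1-e_i^2$. By \eqref{eq:first} and its counterpart for $\E_2$, a critical point has $y_1=0$ if and only if it has $y_2=0$. There are four critical points of this kind. We show that there are at most eight others.

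\emph{Step 1: reduction to one variable.}
At any other critical point, $t=y_2/y_1$ is a nonzero real number. The two critical point equations become
\begin{equation}\label{eq:linear}
\varepsilon_1r_1(1-\gamma t)=X_2-\gamma tX_1,\qquad
\varepsilon_2r_2(t-\gamma)=tX_1-\gamma X_2 .
\end{equation}
Subtracting the square of the first equation from the square of the second gives
\[
e_2^2r_2^2(t-\gamma)^2-e_1^2r_1^2(1-\gamma t)^2=\sigma^2(t^2X_1^2-X_2^2).
\]
The relation $t^2y_1^2=y_2^2$ says that the right-hand side equals $\sigma^2(t^2r_1^2-r_2^2)$. Since $r_1,r_2>0$, we obtain
\begin{equation}\label{eq:ratio}
r_1\sqrt{Q_1(t)}=r_2\sqrt{Q_2(t)},
\end{equation}
where
\[
Q_1=\sigma^2t^2+e_1^2(1-\gamma t)^2,\qquad Q_2=\sigma^2+e_2^2(t-\gamma)^2
\]
are positive on $\R$.

We now regard $r_i=p_i+\varepsilon_iX_i$ as an affine function of $X_i\in\R$, with no sign restriction. For fixed $t$, \eqref{eq:linear} is then a linear system in $(X_1,X_2)$, with matrix and determinant
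\[
\begin{pmatrix}e_1^2+\gamma\beta_1t&-1\\-t&e_2^2t+\gamma\beta_2\end{pmatrix},
\qquad
\Delta(t)=(e_1^2+\gamma\beta_1t)(e_2^2t+\gamma\beta_2)-t .
\]
By Cramer's rule, there are polynomials $R_1,R_2$ of degree at most two such that every solution satisfies $\Delta(t)\,r_i=R_i(t)$. This also holds when $\Delta(t)=0$. Define the real analytic functions
\[
\Phi_\pm=R_1\sqrt{Q_1}\pm R_2\sqrt{Q_2}.
\]
By \eqref{eq:ratio}, every critical point under consideration has $\Phi_-(t)=0$. Moreover, $\Phi_+\Phi_-$ is a polynomial of degree at most six.

\emph{Step 2: the function $\Phi_+$ has two real zeros.}
We solve \eqref{eq:linear} in three cases, using $p_i=\beta_ia_i$.

At $t=0$ we have $\Delta>0$. The solution satisfies $r_2=a_2$ and $\varepsilon_1r_1=\varepsilon_2a_2$, so
\[
|r_1|\sqrt{Q_1}=e_2a_2<a_2\sqrt{\sigma^2+e_2^2\gamma^2}=r_2\sqrt{Q_2}.
\]
Hence $\Phi_+(0)>0$ and $\Phi_-(0)<0$. In particular, $\Phi_+\Phi_-$ is not the zero polynomial.

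At $t=\gamma$ we have $\Delta=-\gamma\beta_1\sigma^2<0$. The solution is $X_1=X_2=\varepsilon_1a_1$, for which $r_1=a_1$ and
\[
r_1\sqrt{Q_1}+r_2\sqrt{Q_2}=\sigma\Bigl(a_1\sqrt{\gamma^2+e_1^2\sigma^2}+p_2+\varepsilon_1\varepsilon_2a_1\Bigr)>0 .
\]
Hence $\Phi_+(\gamma)<0$.

As $t\to+\infty$, we have $\Delta>0$ eventually. After division by $t$, the system \eqref{eq:linear} converges to an invertible system, whose solution satisfies $r_1=a_1$ and $\varepsilon_2r_2=\varepsilon_1a_1$. Therefore
\[
\lim_{t\to+\infty}\frac{r_1\sqrt{Q_1}+r_2\sqrt{Q_2}}{t}\ge a_1\Bigl(\sqrt{\sigma^2+e_1^2\gamma^2}-e_1\Bigr)>0 ,
\]
and $\Phi_+(t)>0$ for large $t$.

So $\Phi_+$ vanishes in $(0,\gamma)$ and in $(\gamma,\infty)$. Orders of vanishing add in the product $\Phi_+\Phi_-$, and we conclude that $\Phi_-$ has at most four real zeros.

\emph{Step 3: each zero gives at most two critical points.}
It suffices to show that, for fixed $t\ne0$, the equations \eqref{eq:linear} and \eqref{eq:ratio} have at most one solution $(X_1,X_2)$. Indeed, this solution determines $y_1$ up to sign, and $y_2=ty_1$.

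This is clear if $\Delta(t)\ne0$. If $\Delta(t)=0$, then the solution set of \eqref{eq:linear} is empty or is a line parametrized by $X_1$. The affine equation \eqref{eq:ratio} has at most one solution on this line, unless it holds identically. In that case the line contains a point with $r_1=r_2=0$. At this point, \eqref{eq:linear} gives $X_2=\gamma tX_1$ and $tX_1=\gamma X_2$, so $X_1=0$. But then $r_1=p_1\neq0$, a contradiction.

Altogether, $N\le4+2\cdot4=12$.
\end{proof}

\begin{example}\label{Ex:space}
Take $\gamma=0$, $p_1=p_2=p$, $\varepsilon_1=e$ and $\varepsilon_2=-e$, where $\sqrt2-1<e<1$. This pair belongs to both families of Theorem~\ref{T:space}. The critical point equations are
\[
(er_1-X_2)\,y_1=0,\qquad(er_2+X_1)\,y_2=0 .
\]
Each value of $r_i$ in the interval $J=\bigl(\frac p{1+e},\frac p{1-e}\bigr)$ is taken at two points of $\E_i$, both with $y_i\neq0$.

There are four solutions with $y_1=y_2=0$. If $y_2=0$ and $y_1\ne0$, then $X_2=er_1>0$, which forces $X_2=p/(1+e)$ and $r_1=p/(e+e^2)$. This value lies in $J$ because $e>\sqrt2-1$, so we get two solutions. By symmetry, there are two more with $y_1=0$ and $y_2\ne0$. Finally, if $y_1y_2\ne0$, then $r_1=r_2=p/(1+e^2)\in J$, which gives four solutions. Hence $N=12$.
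\end{example}

\begin{remark}
A noncircular orbit is preserved by exactly three nontrivial isometries fixing $O$: the reflection in its plane, the reflection in the perpendicular plane through its major axis, and the half-turn about that axis. So there are four families of pairs that share such a symmetry. Theorems~\ref{T:planar} and~\ref{T:space} give the sharp bound for three of them. In the fourth, both major axes are perpendicular to the line of nodes. Our argument does not cover that family, because the analogues of $Q_1$ and $Q_2$ change sign.
\end{remark}

\end{document}
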